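\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}_n}
\newcommand{\e}{\mathbf{e}}
\newcommand{\tI}{\tilde{I}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ang}[2]{\langle #1,\,#2\rangle}

\title[A non-trivalent graph cocycle and Stokes' theorem]{A non-trivalent graph cocycle of long knots and Stokes' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sakai proved that, for odd $n>3$, the graph cohomology $H^{3,1}$ is one-dimensional and that its generator gives a non-zero cohomology class of the space of long knots in $\R^n$. We give a simpler proof. Sakai's cycle bounds once the ends of the knots are allowed to turn, and Stokes' theorem then reduces the pairing to the classical one of order two. The graph cohomology is computed by hand.
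\end{abstract}

\maketitle

\section{Introduction}

Cattaneo, Cotta-Ramusino and Longoni \cite{CCL02, CCL05}, extending work of Bott and Taubes \cite{BT}, defined a cochain map $I$ from a graph complex $\D^*$ to the de Rham complex of the space $\K$ of long knots in $\R^n$, $n>3$. They detected the classes of trivalent graph cocycles on cycles obtained by resolving double points. The first non-trivalent examples are due to Longoni \cite{Longoni}, for closed knots and even $n$, and to Sakai, whose result is the subject of this paper.

\begin{thm}[\cite{Sakai08}; notation in \S\ref{csi}]\label{main}
Let $n>3$ be odd. Then $H^{3,1}(\D^*)\cong\R$, and a generator $\Gamma$ has non-zero image $I(\Gamma)\in H^{3n-8}_{DR}(\K)$.
\end{thm}

In \cite{Sakai08} the first assertion is a computer calculation. For the second, $I(\Gamma)$ is integrated over a cycle $\Lambda$, obtained by rotating the cycle $v_2$ of order two about the long axis. The volume form is localized, the knots are degenerated, and the limits of nine integrals are examined. Sakai's treatment of $n=3$ \cite{Sakai11} and the work of Pelatt and Sinha on even $n$ \cite{PS} also evaluate the integrals directly.

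We use the same cycle, but evaluate no integral of a non-trivalent graph. The rotations defining $\Lambda$ bound a disk in $SO(n)$. Over this disk the direction of the ends of the knot sweeps out $S^{n-1}$ once, and $I(\Gamma)$ is no longer closed, because a single vertex can escape to infinity along the knot. Stokes' theorem gives
\[
 \ang{I(\Gamma)}{\Lambda}=\pm\ang{I(\delta_\infty\Gamma)}{v_2},
\]
where $\delta_\infty$ deletes the first or the last vertex on the line. One reads off that $\delta_\infty\Gamma$ is, up to sign, twice the classical cocycle of order two. A dimension count replaces the computer calculation.

The closest earlier idea is due to Mortier \cite{Mortier22, Mortier26}. For $n=3$ he evaluates his Kontsevich integral of order one on the rotation loop by an operation that removes a chord. The formula above is a counterpart for configuration space integrals; to our knowledge this proof of it is new. Graph models for rotation actions also appear in work of Khoroshkin and Willwacher \cite{KW}. On the algebraic side, the reduction of $\D^*$ to graphs without free vertices is known \cite{LV, Turchin}, and the small complex to which we reduce it further is essentially dual to one of Scannell and Sinha \cite{SS}. The analytic results we quote are the compactification of configuration spaces and the vanishing of hidden faces, which are already needed to define $I$ on cohomology.

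Section \ref{knots} describes the cycles. Section \ref{csi} recalls the integrals, constructs $\Gamma$, and shows that $\dim H^{3,1}(\D^*)\le1$. Section \ref{evaluation} contains the application of Stokes' theorem and completes the proof.

\section{The space of long knots and rotations}\label{knots}

\subsection{The space of long knots}

Throughout, $n\ge5$ is odd and $\e_1,\dots,\e_n$ is the standard basis of $\R^n$.

\begin{definition}
The space $\K$ consists of the smooth embeddings $f:\R\to\R^n$ with $f(t)=t\e_n$ for $\abs t\ge1$.
\end{definition}

\subsection{Two cycles}\label{cycles}

\subsubsection{The cycle $v_2$}
Take an immersion $\gamma:\R\to\R^n$, standard for $\abs t\ge1$, whose only self-intersections are two transversal double points $\gamma(\xi_k)=\gamma(\xi_{k+2})$, $k=1,2$, where $\xi_1<\xi_2<\xi_3<\xi_4$. Choose small closed intervals $J_i\subset\operatorname{Int}J_i'$ centered at $\xi_i$. We may assume that $\gamma$ is affine on each $J'_i$. Let $b_k$ be a bump function equal to $1$ on $J_k$ and supported in $J'_k$. Let $u_k\in S^{n-3}$ range over the unit vectors normal to both branches at the $k$-th double point. For small $\varepsilon>0$ put
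\[
 v_2:(S^{n-3})^2\longrightarrow\K,\qquad v_2(u_1,u_2)=\gamma+\varepsilon b_1u_1+\varepsilon b_2u_2 .
\]
The homotopy class of this map is independent of $\varepsilon$.

\subsubsection{The cycle $\Lambda$}
Let $D=\{p\in S^{n-1}\mid p_n\ge0\}$, and let $H_p$ be the reflection in the hyperplane $p^\perp$. Define
\[
 R:D\to SO(n),\quad R(p)=H_{\e_{n-1}}H_p,\qquad\qquad w:D\to S^{n-1},\quad w(p)=R(p)\e_n .
\]
Since $w(p)=H_{\e_{n-1}}(\e_n-2p_np)$, the map $w$ sends $\partial D$ to $\e_n$ and sends the interior of $D$ diffeomorphically onto $S^{n-1}\setminus\{\e_n\}$. In particular $R(p)$ acts on $\K$ when $p\in\partial D$. For a smooth map $c:Z\to\K$ from a closed oriented manifold, set
\[
 \Lambda(c):\partial D\times Z\longrightarrow\K,\qquad (p,\zeta)\longmapsto R(p)\circ c(\zeta).
\]
Then $\Lambda=\Lambda(v_2)$ is the $(3n-8)$-cycle of \cite[\S2.3]{Sakai08}.

\section{Configuration space integral}\label{csi}

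\subsection{Graph complex}

We use the complex of \cite{CCL02, CCL05} for odd $n$.

\begin{definition}
A \emph{graph} has \emph{interval vertices} $1,\dots,m$, placed in this order on an oriented line, \emph{free vertices} $m+1,\dots,m+s$, and $e$ oriented edges. Each interval vertex meets at least one edge, each free vertex meets at least three, and each vertex is connected to the line. The \emph{order} is $e-s$ and the \emph{degree} is $2e-3s-m$.

The space $\D^{k,l}$ is spanned over $\R$ by the graphs of order $k$ and degree $l$, with the following relations. Transposing the labels of two free vertices, or reversing an edge with distinct ends, changes the sign. A graph with a multiple edge, or with a loop at a free vertex, is zero.
\end{definition}

A graph in $\D^{k,l}$ has $2k-l$ vertices. The differential is $\delta=\partial+\delta_0$, where $\partial$ contracts the arcs of the line between consecutive interval vertices and $\delta_0$ contracts the edges having a free end. Contracting an arc or edge directed from $i$ to $j>i$ carries the sign $(-1)^j$; the new vertex is labeled $i$, and the labels above $j$ drop by one. One has $\delta^2=0$, so $\partial$ and $\delta_0$ are anticommuting differentials.

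We write graphs as monomials. For interval vertices $i<j<k$, let $g_{ij}$ be the \emph{chord} from $i$ to $j$, and let $Y_{ijk}$ be a free vertex with edges coming from $i,j,k$. Let $g_{ii}$ be the loop at $i$, decorated as the contraction of $g_{i,i+1}$. If $d_i$ merges the interval vertices $i$ and $i+1$, then
\begin{gather}
 \partial=\sum_{i=1}^{m-1}(-1)^{i+1}d_i,\qquad \delta_0Y_{ijk}=(-1)^{m+1}r_{ijk},\label{signs}\\
 \text{where}\quad r_{ijk}=g_{ij}g_{ik}-g_{ij}g_{jk}+g_{ik}g_{jk}.\notag
\end{gather}
For example, $X=g_{13}g_{24}$ and $Y=Y_{123}$ satisfy $\delta X=r_{123}=\delta Y$. So $X-Y\in\D^{2,0}$ is a cocycle.

\subsection{Configuration space integrals}\label{integrals}

Let $\omega$ be the rotation invariant volume form on $S^{n-1}$ of total mass one. (Any other symmetric volume form gives the same cohomology classes \cite[Proposition 4.5]{CCL02}.)

For a graph $G$ and $f\in\K$, consider configurations of distinct points $x_1,\dots,x_{m+s}$ in $\R^n$ with $x_i=f(t_i)$ for $i\le m$ and $t_1<\dots<t_m$. Orient this space by the order of the labels. An edge from $i$ to $j$ has the Gauss map
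\[
 \varphi_{ij}=\frac{x_j-x_i}{\abs{x_j-x_i}}\quad(i\ne j),\qquad \varphi_{ii}=\frac{f'(t_i)}{\abs{f'(t_i)}} .
\]
Integrating the product of the forms $\varphi_{ij}^*\omega$ over the configurations defines
\[
 I:\D^{k,l}\longrightarrow\Omega^{(n-3)k+l}(\K).
\]

The configuration space has a compactification, a manifold with corners, on which the Gauss maps are smooth \cite{BT}. On a face of codimension one, a set of vertices either collides at a point of $\R^n$ or escapes to infinity. For a collision, the integral over the infinitesimal configurations is a form on the sphere of tangent directions of the knot, or a number if all the colliding vertices are free. We use the following result.

\begin{thm}[{\cite[Appendix]{CCL02}, \cite[\S5]{CCL05}}]\label{faces}
For a collision of three or more vertices this form or number is zero. The collisions of two vertices contribute $I(\delta G)$ to the boundary integral. On $\K$ the faces at infinity contribute nothing, so $dI(G)=\pm I(\delta G)$, with a sign depending only on $l$.\qed
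\end{thm}

\subsection{The trivalent cocycle of order two}

The next result is classical. We recall the argument of \cite{CCL02}, which is written there for closed knots.

\begin{thm}[\cite{CCL02}]\label{two}
$\ang{I(X-Y)}{v_2}=\pm1$.
\end{thm}

\begin{proof}
The pairing is independent of $\varepsilon$, so let $\varepsilon\to0$. The integrand must have top degree in both $u_1$ and $u_2$, and each differential $du_k$ comes with a factor $\varepsilon$.

For $Y$, this forces one interval vertex into $J'_1$ and another into $J'_2$. Where the third is outside $J_3\cup J_4$, the integrand extends smoothly to $\varepsilon=0$ on the compactification, and it vanishes there. Where the third is in $J_3\cup J_4$, the mutual distances of $x_1,x_2,x_3$ are at least a constant times $\varepsilon$, and one of these points stays away from the other two. As $\abs{\varphi_{i4}^*\omega}\le C\abs{x_4-x_i}^{1-n}$, the integral over $x_4$ is $O(\varepsilon^{2-n})$. This region therefore contributes $O(\varepsilon^{2(n-3)+2-n})=O(\varepsilon^{n-4})$, which tends to zero.

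For $X$, call a chord short if it joins $J_k$ to $J_{k+2}$. The Gauss map of a short chord is the radial projection of a piece of the cylinder $\R^2\times\varepsilon S^{n-3}$. It embeds $J_k\times J_{k+2}\times S^{n-3}$ in $S^{n-1}$, and the measure of its image tends to $1$. The form of any other chord extends smoothly to $\varepsilon=0$, where it involves neither $u_1$ nor $u_2$. So only the region with one short chord at each double point survives. This is the region where $t_i\in J_i$ for all $i$, and its integral tends to $\pm1$.
\end{proof}

\subsection{The non-trivalent cocycle}

Let $\G_m$ be spanned by the graphs with $m$ interval vertices, where we now allow interval vertices meeting no edge. Let
\[
 A_m=\R[\,g_{ij}\mid 1\le i\le j\le m\,]\,/\,(g_{ij}^2,\ r_{ijk}),
\]
and write $A^k_m$ for its part of polynomial degree $k$. The next lemma and its proof are those of \cite[Chapter 8]{LV}, with loops added.

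\begin{lem}\label{arnold}
Sending a monomial to its graph gives an isomorphism $A_m\cong H(\G_m,\delta_0)$. The Hilbert series of $A_m$ is $(1+t)^m\prod_{j=1}^{m-1}(1+jt)$.
\end{lem}

\begin{proof}
Loops play no part in $\delta_0$, so first consider graphs without loops. Those in which the vertex $m$ meets either no edge or just one chord span a subcomplex. It is a sum of $m$ copies of the complex for $m-1$, indexed by $1,g_{1m},\dots,g_{m-1,m}$.

The quotient is spanned by graphs of two kinds: either $m$ meets a single edge, leading to a free vertex, or $m$ meets at least two edges. Contracting that single edge is a bijection from the first kind to the second. No other contraction changes the valence of $m$, so the quotient is acyclic.

By induction, $H(\G_m,\delta_0)$ has as a basis the square-free monomials in which each vertex is the right end of at most one chord. These monomials span $A_m$, since $r_{ijk}$ rewrites $g_{ik}g_{jk}$ with a smaller sum of right ends. The map from $A_m$ is well defined by \eqref{signs}, so it is an isomorphism. Counting the basis gives the series.
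\end{proof}

Both $\delta_0$ and the relations preserve the set of interval vertices that meet an edge. Hence the lemma applies to the summand in which all of them do. In particular, every $\delta_0$-cocycle in $\D^*$ whose graphs all have free vertices is $\delta_0$-exact.

\begin{lem}\label{cocycle}
There is a cocycle $\Gamma=\Gamma_0+\Gamma_1+\Gamma_2+\cdots\in\D^{3,1}$, where the graphs in $\Gamma_j$ have $j$ free vertices, with
\[
 \Gamma_0=g_{13}g_{14}g_{25}+2g_{14}g_{24}g_{35},\qquad
 \Gamma_1=g_{13}Y_{124}-2g_{13}Y_{234}-2g_{24}Y_{134}.
\]
\end{lem}

\begin{proof}
By \eqref{signs},
\begin{align*}
 \partial(g_{13}g_{14}g_{25})&=g_{12}g_{13}g_{14}-g_{12}g_{13}g_{24}-g_{13}g_{14}g_{24}\\
   &=g_{13}r_{124}-2g_{13}g_{14}g_{24},\\
 \partial(g_{14}g_{24}g_{35})&=-g_{13}g_{23}g_{24}+g_{13}g_{23}g_{34}-g_{14}g_{24}g_{34}\\
   &=-g_{13}r_{234}-g_{24}r_{134}+g_{13}g_{14}g_{24}.
\end{align*}
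Hence $\partial\Gamma_0+\delta_0\Gamma_1=0$. If $\partial\Gamma_{j-1}+\delta_0\Gamma_j=0$ for some $j\ge1$, then $\partial\Gamma_j$ is a $\delta_0$-cocycle with free vertices, so it equals $-\delta_0\Gamma_{j+1}$ for some $\Gamma_{j+1}$. The process stops, because graphs in $\D^{3,1}$ have five vertices.
\end{proof}

\begin{lem}\label{dimension}
$\dim H^{3,1}(\D^*)=\dim H^{3,0}(\D^*)\le1$, and $H^{3,l}(\D^*)=0$ for $l\ge2$.
\end{lem}

\begin{proof}
The spaces $A^k_m$, $m\ge0$, form a simplicial vector space $A^k$. The inner faces are the $d_i$. The faces $d_0$ and $d_m$ kill the generators involving the index $1$ and $m$ respectively, and the degeneracies insert an unused index. The normalized complex is spanned by the monomials using every index, and its differential is $-\partial$. Filtering $\D^*$ by $m$ and applying Lemma \ref{arnold} gives
\[
 H^{3,l}(\D^*)\cong H_{6-l}(A^3).
\]

The simplicial vector space $C=A^1$ is acyclic, since its normalized complex is just $g_{12}\mapsto -g_{11}$. By the Eilenberg--Zilber and K\"unneth theorems, the tensor product of $C$ with any simplicial vector space is acyclic. So is $\Sym^3C$, a summand of $C^{\otimes3}$. Let $Q\subset\Sym^2C$ be the span of the relations, and define $L$ by the exact sequence
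\[
 0\longrightarrow L\longrightarrow Q\otimes C\longrightarrow\Sym^3C\longrightarrow A^3\longrightarrow0 .
\]
The middle terms are acyclic, so $H^{3,l}(\D^*)\cong H_{4-l}(L)$.

By Lemma \ref{arnold}, $\sigma_k=\dim A^k_m$ is the $k$-th elementary symmetric function of $1,2,\dots,m-1$ and $m$ further ones. The exact sequence and Newton's identity give
\begin{align*}
 \dim L_m&=\sigma_1\left(\binom{\sigma_1+1}{2}-\sigma_2\right)-\binom{\sigma_1+2}{3}+\sigma_3
 =\frac{\sigma_1^3-3\sigma_1\sigma_2+3\sigma_3-\sigma_1}{3}\\
 &=\sum_{j=1}^{m-1}\frac{j^3-j}{3}=2\binom m4+2\binom m3 .
\end{align*}
On the other hand $\dim L_m=\sum_p\binom mp\dim N_pL$, where $NL$ is the normalized complex. So $NL$ has the form $\R^2\to\R^2$, in degrees $4$ and $3$. Its kernel $H^{3,0}(\D^*)$ and its cokernel $H^{3,1}(\D^*)$ have the same dimension, and the other groups vanish.

The bound on $H^{3,0}(\D^*)=H_6(A^3)$ is the familiar uniqueness of the weight system of order three \cite{BN}, which we check directly. In a normalized $6$-cycle, a diagram containing $g_{i,i+1}$ has coefficient zero, because nothing can cancel its $i$-th face, which has a loop. Let $\lambda_1,\dots,\lambda_5$ be the coefficients of the remaining diagrams
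\[
 g_{13}g_{25}g_{46},\quad g_{14}g_{25}g_{36},\quad g_{14}g_{26}g_{35},\quad g_{15}g_{24}g_{36},\quad g_{16}g_{24}g_{35}.
\]
The terms of $\partial$ in which $g_{13}$, $g_{14}$ or $g_{24}$ is disjoint from the other two chords are
\begin{gather*}
 g_{13}\bigl(-(\lambda_2+\lambda_3)g_{24}g_{25}-\lambda_1g_{24}g_{45}+\lambda_1g_{25}g_{45}\bigr),\\
 g_{14}\bigl(-\lambda_4g_{23}g_{25}+\lambda_4g_{23}g_{35}+(\lambda_2+\lambda_3)g_{25}g_{35}\bigr),\\
 g_{24}\bigl((\lambda_3+\lambda_5)g_{13}g_{15}+(\lambda_1+\lambda_2)g_{13}g_{35}+(\lambda_4+\lambda_5)g_{15}g_{35}\bigr).
\end{gather*}
The three brackets must be multiples of $r_{245}$, $r_{235}$ and $r_{135}$. This forces $(\lambda_1,\dots,\lambda_5)=\lambda_1(1,-2,1,1,0)$.
\end{proof}

\section{Evaluation}\label{evaluation}

Let $G$ be a graph with $m$ interval vertices. If the vertex $1$ meets exactly one edge, possibly a loop, orient that edge away from $1$ and delete it together with the vertex. Call the result $G^-$. Define $G^+$ in the same way from the vertex $m$, with its edge oriented toward $m$. Put $G^\pm=0$ if the vertex meets more than one edge, or if what remains is not a graph. Define
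\[
 \delta_\infty:\D^{k,l}\longrightarrow\D^{k-1,l-1},\qquad \delta_\infty G=-G^-+(-1)^{m+1}G^+ .
\]

\begin{thm}\label{pairing}
Let $\Theta\in\D^{k,l}$ be a cocycle, and let $c:Z\to\K$ be a smooth map from a closed oriented manifold of dimension $(n-3)(k-1)+l-1$. Then
\[
 \ang{I(\Theta)}{\Lambda(c)}=\pm\ang{I(\delta_\infty\Theta)}{c}.
\]
In particular $\ang{I(\Gamma)}{\Lambda}=\pm2$ for the cocycle $\Gamma$ of Lemma \ref{cocycle}.
\end{thm}

\begin{proof}
Define a form $\tI(G)$ on $D\times\K$ in the same way as $I(G)$, but with each Gauss map $\varphi_{ij}$ replaced by $R(p)\varphi_{ij}$. This is the configuration space integral of the embedded lines $R(p)\circ f$. On $\partial D\times\K$ it is therefore the pullback of $I(G)$ under $(p,f)\mapsto R(p)\circ f$. On each slice $\{p\}\times\K$ it equals $I(G)$, because $\omega$ is rotation invariant. By Stokes' theorem and Lemma \ref{stokes} below,
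\[
 \ang{I(\Theta)}{\Lambda(c)}=\int_{\partial D\times Z}\tI(\Theta)
 =\pm\int_{D\times Z}w^*\omega\wedge\tI(\delta_\infty\Theta).
\]
The form $w^*\omega$ has top degree on $D$, so only the restriction of $\tI(\delta_\infty\Theta)$ to the slices matters. Since $\int_Dw^*\omega=\pm1$, the formula follows. The last assertion follows from Lemma \ref{delete} and Theorem \ref{two}.
\end{proof}

\begin{lem}\label{stokes}
For $G\in\D^{k,l}$ we have
\[
 \pm d\tI(G)=\tI(\delta G)+w^*\omega\wedge\tI(\delta_\infty G)
\]
on $D\times\K$, with a sign depending only on $l$.
\end{lem}

\begin{proof}
The left side is the integral over the boundary of the compactified configuration space. Its sign depends only on the parity of the dimension of that space, which is the parity of $2k-l$.

The assertions of Theorem \ref{faces} on collisions concern only infinitesimal configurations, so they apply to the lines $R(p)\circ f$. Thus the collisions contribute $\tI(\delta G)$. The signs are the boundary orientations: each vertex has an odd number of coordinates, so the face where $j$ approaches $i<j$ has the sign $(-1)^j$.

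Now let a set $B$ of vertices escape to infinity. Suppose that $B$ contains $b$ free vertices and meets $a$ edges, and put $q=a-b$. The face is the product of the configuration space of the other vertices with a space $F_B$. This space consists of configurations of $B$ in $\R^n\setminus\{0\}$, with the interval vertices on the $x_n$-axis, modulo dilations. The Gauss map of an edge meeting $B$ depends only on the point of $F_B$, an end outside $B$ being placed at the origin. Hence the face contributes $\pm\beta\wedge\tI(G-B)$. Here $G-B$ is obtained by deleting $B$ and the edges meeting it, and $\beta$ is a form on $D$ of degree
\[
 (n-1)a-\dim F_B=(n-1)a-(nb+\abs B-b-1)=(n-1)q-\abs B+1 .
\]
Counting the ends of edges in $B$ gives $2a\ge3b+(\abs B-b)$, that is, $\abs B\le2q$. If $q\ge2$, then
\[
 \deg\beta\ge(n-3)q+1\ge2n-5>n-1=\dim D,
\]
and so $\beta=0$.

This leaves $q=1$ and $\abs B\le2$. One free vertex meets at least three edges, and two meet at least five, so $b=0$ and $a=1$. If $B$ consists of the two ends of a chord, then $F_B$ is one-dimensional and the Gauss map is constant on it, so again $\beta=0$. Otherwise $B$ is one interval vertex meeting one edge, and either $t_1\to-\infty$ or $t_m\to+\infty$. These two faces have the boundary orientations $-1$ and $(-1)^{m+1}$. With the edge oriented as in the definition of $G^\pm$, its Gauss map is $\e_n$, so $\beta=w^*\omega$.

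It remains to check that $\tI(G-B)=0$ when $G-B$ is not a graph. Suppose first that it has an interval vertex with no edge, or a component detached from the line. Translating that vertex or component changes no Gauss map, so the integral is zero. Otherwise it has a bivalent free vertex $x$, with neighbors $x'$ and $x''$. Kontsevich's involution $x\mapsto x'+x''-x$ then preserves the integrand and, $n$ being odd, reverses the orientation. So the integral is again zero.
\end{proof}

\begin{lem}\label{delete}
$\delta_\infty\Gamma=-2(X-Y)$.
\end{lem}

\begin{proof}
For each of the five graphs in $\Gamma_0+\Gamma_1$ we have $G^+=0$. Indeed, either the last vertex meets two edges, or deleting it leaves an interval vertex with no edge or a bivalent free vertex. For the same reasons $G^-=0$, with two exceptions:
\[
 (g_{14}g_{24}g_{35})^-=X,\qquad (g_{13}Y_{234})^-=Y .
\]
These have the coefficients $2$ and $-2$.

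For $j\ge2$, the element $\delta_\infty\Gamma_j\in\D^{2,0}$ is a combination of trivalent graphs with four vertices, at least two of them free. Each free vertex would be joined to all three other vertices, so an interval vertex would meet two edges. This contradicts trivalence, and hence $\delta_\infty\Gamma_j=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{pairing} the closed form $I(\Gamma)$ is not exact, so $\Gamma$ is not a coboundary. By Lemma \ref{dimension}, $H^{3,1}(\D^*)$ is then one-dimensional and spanned by $\Gamma$. Every generator is a non-zero multiple of this class, and so has non-zero image in $H^{3n-8}_{DR}(\K)$.
\end{proof}

\begin{rem}
The constant reported in \cite{Sakai08}, for the generator used there, is $\pm1$; only its non-vanishing matters. Our value fits the case $n=3$, where $R|_{\partial D}$ makes two full turns and one turn gives Casson's invariant \cite{Sakai11}. In \cite[\S2.3]{Sakai08} the cycle $\Lambda$ is identified with the image of a Browder bracket of framed long knots, so the non-triviality of that bracket follows as it does there. Finally, Theorem \ref{pairing} holds in every order and degree: a cocycle $\Theta$ gives a non-zero class whenever $I(\delta_\infty\Theta)$ has a non-zero integral over some closed manifold.
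\end{rem}

\end{document}
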